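\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\hin}[2]{\langle#1,#2\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\Bo}{\mathring{B}}

\theoremstyle{plain}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{eg}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of lower eigenvalue estimates]
{A short proof of the optimal lower eigenvalue estimates for the
Hodge-Laplacian on submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{58J50; 53C24; 53C40}
\keywords{Hodge Laplacian, eigenvalue estimate, Weitzenb\"ock operator,
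Gallot-Meyer inequality}

\begin{abstract}
In this paper, we give a short proof of the extrinsic lower bound of Cui-Sun
for the first eigenvalue of the Hodge-Laplacian on a closed submanifold of any
codimension. We first show that the sharp algebraic bound needed for the
curvature term is an instance of the elementary Gallot-Meyer inequality, which
is needed for the gradient term anyway. Principal curvatures and the reduction
to codimension one then drop out of the proof. Second, we deduce the Ricci
curvature estimate of Cui-Sun from the same inequality. Finally, we follow both
arguments on Clifford tori for which they lose nothing.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed Riemannian manifold and let $\Delta=d\delta+\delta d$ be
its Hodge-Laplacian. The lowest eigenvalue of $\Delta$ on $p$-forms is
\[
\lambda_{1,p}(M)=\inf_{0\neq\omega\in\Omega^p(M)}
\frac{\int_M\left(\abs{d\omega}^2+\abs{\delta\omega}^2\right)}
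{\int_M\abs{\omega}^2}.
\]
Throughout the paper, $1\le p\le n/2$ and $q=n-p$.

Gallot-Meyer \cite{GM} estimated $\lambda_{1,p}$ from below by the curvature
operator of $M$. When $M$ is isometrically immersed in a Riemannian manifold
$\bar M^{n+m}$, one looks instead for a bound in terms of the immersion.
Raulot-Savo \cite{RS} considered boundaries of domains, and Savo proved the
following result for general hypersurfaces.

\begin{known}[Savo {\cite[Theorem 7]{Sav}}]
If $m=1$, the curvature operator of $\bar M$ is at least $c$, and
$k_1,\dots,k_n$ are the principal curvatures of $M$, then
\[
\lambda_{1,p}(M)\ge p(q+1)\Big(c+\frac1{pq}\min_M\min_{\abs{I}=p}
\sum_{i\in I,\ j\notin I}k_ik_j\Big).
\]
\end{known}

In any codimension, write $B$ for the second fundamental form, $H$ for the mean
curvature vector and $\Bo$ for the traceless part of $B$. The curvature term
$W^{[p]}=\Delta-\nabla^*\nabla$ on $p$-forms is the \emph{Weitzenb\"ock
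operator}. Replacing the curvature tensor of $M$ in it by the tangential part
of that of $\bar M$ gives the \emph{pull back Weitzenb\"ock operator}
$i^*\bar W^{[p]}$, see \eqref{eq:W}. Our purpose is to give a simpler proof of
the main theorem of Cui-Sun.

\begin{theorem}[Cui-Sun {\cite[Theorem 1.1]{CS}}]\label{thm:main}
Let $M^n$ be closed and isometrically immersed in $\bar M^{n+m}$, and let
$1\le p\le n/2$. If $i^*\bar W^{[p]}\ge p(n-p)c$ for a constant
$c\in\mathbb R$, then
\[
\lambda_{1,p}(M)\ge p(n-p+1)(c+\gamma_p),
\]
where $\gamma_p$ is the minimum over $M$ of the function
\[
\gamma=\abs{H}^2-\frac{n-2p}{\sqrt{np(n-p)}}\abs{H}\abs{\Bo}
-\frac1n\abs{\Bo}^2.
\]
In particular, $\lambda_{1,p}(M)\ge p(n-p+1)\min_M(c+\abs{H}^2)$ for a totally
umbilical immersion.
\end{theorem}

The proof also yields the following applications, which are due to Cui-Sun as
well.

\begin{cor}\label{cor:main}
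In the situation of Theorem \ref{thm:main}:
\begin{itemize}
\item[(i)] $\lambda_{1,p}(M)\ge
p(q+1)\min_M\big(c-\frac{n}{4pq}\abs{\Bo}^2\big)$;
\item[(ii)] $\lambda_{1,p}(M)\ge
p(q+1)\min_M\big(c-\frac{1}{2\sqrt{pq}}\abs{B}^2\big)$;
\item[(iii)] if $M$ is connected and $c+\gamma\ge0$, then the Betti number
$b_p$ is at most $\binom np$, and $b_p=0$ unless $c+\gamma\equiv0$.
\end{itemize}
\end{cor}

After \cite{CS}, the pointwise estimate behind Theorem \ref{thm:main} was
proved again by Onti-Vlachos \cite[Proposition 16]{OV} and by Chen-Ge
\cite[Lemma 2.1]{CG}; see Onti \cite{Onti} for the resulting proof of the
theorem. The proofs known to us all consist of five steps:
\begin{itemize}
\item[(a)] Savo's formula \cite{Sav} for $W^{[p]}-i^*\bar W^{[p]}$;
\item[(b)] a reduction to one normal direction at a time;
\item[(c)] the diagonalization of the shape operator in that direction, and of
the operator which it induces on $p$-forms;
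\item[(d)] a sharp inequality for sums of $p$ principal curvatures;
\item[(e)] the Gallot-Meyer inequality between $\nabla\omega$, $d\omega$ and
$\delta\omega$.
\end{itemize}
Cui-Sun obtain (a) by expansion, refer to \cite{RS} for (c) and (d), and derive
(e) from the twistor operator. The account of Chen-Ge, which is the shortest we
know, quotes (a) and (d) from earlier work.

Our observation is that the inequality in (e) already does the work of (b), (c)
and (d). It holds for arbitrary vector valued forms $\phi_1,\dots,\phi_n$ in
place of the derivatives $\nabla_{e_i}\omega$, and the substitution
\[
\phi_i=\sum_j(\eta^j\wedge\omega+\iota_{e_j}\omega)\otimes\Bo(e_i,e_j),
\]
where $\{e_j\}$ is an orthonormal frame with dual frame $\{\eta^j\}$, gives the
required bound in all normal directions at once. Moreover, (a) follows by
moving one factor in the definition of $W^{[p]}$. What remains is one
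Cauchy-Schwarz lemma, used twice. The only results we quote in the proof are
the Gauss equation and the Weitzenb\"ock formula.

\begin{rem}
Neither the lemma (Lemma \ref{lem:GM}) nor the identity (a) is new. The lemma
is the inequality of Gallot-Meyer \cite{GM} with its classical proof by
coefficients, stated for vector valued forms of mixed degree. Our identity
\eqref{eq:UV} is Savo's formula in factored form. The bound \eqref{eq:Z} is
that of \cite{RS} for $m=1$ and of \cite{CS} in general, and the weights $1/p$
and $1/q$ which lead to it also underlie the diagonal argument in \cite{OV}.
What we have not found in the literature is the derivation of \eqref{eq:Z} from
the lemma.
\end{rem}

Two further substitutions in the same lemma prove the second eigenvalue
estimate of \cite{CS}. They replace the antisymmetrization argument of
\cite[Lemma 4.1]{CS}, and the Hodge star and the operator norms used after it.
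Let $Ric_{\min}(x)$ be the smallest eigenvalue of the Ricci tensor of $M$ at
$x$.

\begin{theorem}[Cui-Sun {\cite[Theorem 1.7]{CS}}]\label{thm:ricci}
Let $M^n$, $n\ge3$, be closed and isometrically immersed in $\bar M^{n+m}$, and
put $D=(n+2)pq-n^2$. If $i^*\bar W^{[p]}\ge pq\,c_*$ and
$i^*\bar W^{[1]}\le(n-1)c^*$ for constants $c_*,c^*$, then
\[
\frac{q}{q+1}\,\frac{n-2}{D}\,\lambda_{1,p}(M)\ge\min_M\kappa,
\]
where
\[
\kappa=Ric_{\min}-(n-1)\big(c^*+\abs{H}^2\big)
+\frac{(n-2)pq}{D}\big(c_*+\abs{H}^2\big).
\]
\end{theorem}

\begin{rem}
The minimum over $M$ is left implicit in \cite{CS}. So is the condition
$n\ge3$, without which $D=0$.
\end{rem}

The rest of the paper is arranged as follows. Section 2 fixes the notation.
Section 3 contains the proofs of Theorem \ref{thm:main} and Corollary
\ref{cor:main}, and Section 4 that of Theorem \ref{thm:ricci}. In the Appendix,
we test both proofs on Clifford tori.

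\section{Preliminaries}

First, let $e_1,\dots,e_n$ be a local orthonormal frame of $M$, with dual frame
$\eta^1,\dots,\eta^n$. Repeated indices are summed from $1$ to $n$. Consider
the normal vectors
\[
B_{ij}=B(e_i,e_j)=B_{ji},\qquad H=\tfrac1nB_{ii},\qquad
\Bo_{ij}=B_{ij}-\delta_{ij}H.
\]
Let $R$ and $\bar R$ be the curvature tensors of $M$ and $\bar M$, with the
sign for which $R_{1212}$ is a sectional curvature. The Gauss equation reads
\begin{equation}\label{eq:gauss}
R_{ijkl}-\bar R_{ijkl}=\hin{B_{ik}}{B_{jl}}-\hin{B_{il}}{B_{jk}}.
\end{equation}

Second, the monomials $\eta^I$, $I\subset\{1,\dots,n\}$, are an orthonormal
basis of the exterior algebra. The operators $\ep_i=\eta^i\wedge{}$ and
$\iota_i=\iota_{e_i}$ are adjoint to each other, and
\begin{equation}\label{eq:car}
\ep_i\ep_j=-\ep_j\ep_i,\qquad \iota_i\iota_j=-\iota_j\iota_i,\qquad
\iota_i\ep_j+\ep_j\iota_i=\delta_{ij}.
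\end{equation}
On $p$-forms, $\ep_i\iota_i=p$ and $\iota_i\ep_i=q$. On forms with values in a
Euclidean space, these operators act on the form factor, and we use the tensor
product metric.

Third, $d=\ep_i\nabla_{e_i}$ and $\delta=-\iota_i\nabla_{e_i}$. As in
\cite[Section 3]{CS}, the two Weitzenb\"ock operators on $p$-forms are
\begin{equation}\label{eq:W}
W^{[p]}=R_{ijkl}\,\ep_j\iota_i\ep_k\iota_l,\qquad
i^*\bar W^{[p]}=\bar R_{ijkl}\,\ep_j\iota_i\ep_k\iota_l.
\end{equation}
On $1$-forms their matrices are $Ric_{jk}=R_{ijik}$ and $\bar R_{ijik}$.
Integrating the Weitzenb\"ock formula $\Delta=\nabla^*\nabla+W^{[p]}$ (see
\cite{Jost}) gives, for every $\omega\in\Omega^p(M)$,
\begin{equation}\label{eq:bochner}
\int_M\left(\abs{d\omega}^2+\abs{\delta\omega}^2-\abs{\nabla\omega}^2\right)
=\int_M\hin{W^{[p]}\omega}{\omega}.
\end{equation}

\section{Extrinsic eigenvalue estimate and its applications}

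We begin with the inequality of Gallot-Meyer, in the form in which we shall use
it. The zero form is regarded as having every degree.

\begin{lem}\label{lem:GM}
Let $E$ be a Euclidean space and
$\phi_1,\dots,\phi_n\in\Lambda^*T_x^*M\otimes E$. If $\sum_i\ep_i\phi_i$ has
degree $a$ and $\sum_i\iota_i\phi_i$ has degree $n-b$, where $a,b\ge1$, then
\[
\frac1a\Big\lvert\sum_i\ep_i\phi_i\Big\rvert^2
+\frac1b\Big\lvert\sum_i\iota_i\phi_i\Big\rvert^2\le\sum_i\abs{\phi_i}^2.
\]
\end{lem}

\begin{proof}
Write $\phi_i=\sum_I\eta^I\otimes\phi_{i,I}$. The inner sums below have $a$ and
$b$ terms respectively, so the Cauchy-Schwarz inequality gives
\begin{align*}
\Big\lvert\sum_i\ep_i\phi_i\Big\rvert^2
&=\sum_{\abs{J}=a}\Big\lvert\sum_{i\in J}\pm\phi_{i,J\setminus\{i\}}\Big\rvert^2
\le a\sum_{(i,I):\,i\notin I}\abs{\phi_{i,I}}^2,\\
\Big\lvert\sum_i\iota_i\phi_i\Big\rvert^2
&=\sum_{\abs{J}=n-b}\Big\lvert\sum_{i\notin J}\pm\phi_{i,J\cup\{i\}}\Big\rvert^2
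\le b\sum_{(i,I):\,i\in I}\abs{\phi_{i,I}}^2.
\end{align*}
Divide the first line by $a$ and the second by $b$, and add.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\omega\in\Omega^p(M)$, apply Lemma \ref{lem:GM} to
$\phi_i=\nabla_{e_i}\omega$, with $a=p+1\le b=q+1$. It gives
$\abs{d\omega}^2+\abs{\delta\omega}^2\le(q+1)\abs{\nabla\omega}^2$, so by
\eqref{eq:bochner},
\begin{equation}\label{eq:global}
\frac{q}{q+1}\int_M\left(\abs{d\omega}^2+\abs{\delta\omega}^2\right)
\ge\int_M\hin{W^{[p]}\omega}{\omega}.
\end{equation}
It therefore suffices to prove $W^{[p]}-i^*\bar W^{[p]}\ge pq\,\gamma$ at each
point.

Let $\omega$ now be a $p$-form of length one at a point. Only terms with
$i\ne j$ contribute to \eqref{eq:W}, and for these
$\ep_j\iota_i\ep_k=\iota_i\ep_k\ep_j$. Thus \eqref{eq:gauss} gives
\[
W^{[p]}-i^*\bar W^{[p]}
=\big(\hin{B_{ik}}{B_{jl}}-\hin{B_{il}}{B_{jk}}\big)\,
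\iota_i\ep_k\ep_j\iota_l,
\]
summed over all indices. The second term drops out, because $B_{jk}$ is
symmetric and $\ep_k\ep_j$ is skew in $j,k$. As the adjoint of $\iota_i\ep_k$
is $\iota_k\ep_i$, we are left with
\begin{equation}\label{eq:UV}
\hin{(W^{[p]}-i^*\bar W^{[p]})\omega}{\omega}=\hin UV,\qquad
U=\ep_i\iota_j\omega\otimes B_{ij},\quad
V=\iota_i\ep_j\omega\otimes B_{ij}.
\end{equation}
Since $\Bo$ is symmetric and traceless, \eqref{eq:car} shows that
\[
Z:=\ep_i\iota_j\omega\otimes\Bo_{ij}=-\iota_i\ep_j\omega\otimes\Bo_{ij},
\qquad\text{so}\qquad
U=p\,\omega\otimes H+Z,\quad V=q\,\omega\otimes H-Z.
\]

To bound $Z$, take $\phi_i=(\ep_j+\iota_j)\omega\otimes\Bo_{ij}$. The symmetry
of $\Bo$ removes the terms in $\ep_i\ep_j$ and $\iota_i\iota_j$, so
$\sum_i\ep_i\phi_i=Z$ and $\sum_i\iota_i\phi_i=-Z$. Both have degree $p=n-q$.
Moreover $\sum_i\abs{\phi_i}^2=\abs{\Bo}^2$, because
\[
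\hin{(\ep_j+\iota_j)\omega}{(\ep_k+\iota_k)\omega}
=\hin{\omega}{(\iota_j\ep_k+\ep_k\iota_j)\omega}=\delta_{jk}.
\]
Hence Lemma \ref{lem:GM} says that
$(\frac1p+\frac1q)\abs{Z}^2\le\abs{\Bo}^2$, that is,
\begin{equation}\label{eq:Z}
\abs{Z}^2\le\frac{pq}{n}\abs{\Bo}^2.
\end{equation}
As $q-p=n-2p\ge0$, we conclude that
\begin{align*}
\hin UV&=pq\abs{H}^2+(q-p)\hin{\omega\otimes H}{Z}-\abs{Z}^2\\
&\ge pq\abs{H}^2-(n-2p)\sqrt{\frac{pq}{n}}\,\abs{H}\abs{\Bo}
-\frac{pq}{n}\abs{\Bo}^2=pq\,\gamma.
\end{align*}
The totally umbilical case is the case $\Bo=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \eqref{eq:global} and \eqref{eq:UV}, the first two assertions only require
lower bounds for $\hin UV/pq$. For (i), we have $U/p-V/q=nZ/(pq)$, so
\eqref{eq:Z} gives
\[
\frac{\hin UV}{pq}\ge-\frac14\Big\lvert\frac Up-\frac Vq\Big\rvert^2
\ge-\frac{n}{4pq}\abs{\Bo}^2.
\]
For (ii), Lemma \ref{lem:GM} with
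$\phi_i=(\ep_j+\iota_j)\omega\otimes B_{ij}$ gives
\[
\abs{B}^2\ge\frac{\abs{U}^2}{p}+\frac{\abs{V}^2}{q}
\ge-\frac{2}{\sqrt{pq}}\hin UV.
\]
For (iii), let $\omega$ be harmonic. By \eqref{eq:bochner} and
$W^{[p]}\ge pq(c+\gamma)$,
\[
\int_M\left(\abs{\nabla\omega}^2+pq(c+\gamma)\abs{\omega}^2\right)\le0.
\]
So $\omega$ is parallel, hence determined by its value at one point, and it
vanishes wherever $c+\gamma>0$. The Hodge theorem finishes the proof.
\end{proof}

\section{Ricci eigenvalue estimate and Ejiri type vanishing}

We keep the notation of Section 3 and estimate the same product $\hin UV$ by
the Ricci curvature. The idea of combining two dual inequalities with the
weights used below is taken from \cite[Section 4]{CS}.

\begin{proof}[Proof of Theorem \ref{thm:ricci}]
Let $\omega$ be a $p$-form of length one at a point, and put
$\rho=Ric_{\min}-(n-1)c^*$. By \eqref{eq:gauss} and the hypothesis on
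$i^*\bar W^{[1]}$, the symmetric matrix
\[
G_{jk}=Ric_{jk}-\bar R_{ijik}=n\hin{H}{B_{jk}}-\hin{B_{ij}}{B_{ik}}
\]
satisfies $G\ge\rho$. The Gram matrix $\hin{\iota_j\omega}{\iota_k\omega}$ is
positive semidefinite with trace $p$, and $n\,\omega\otimes H=U+V$. Therefore
\[
p\rho\le G_{jk}\hin{\iota_j\omega}{\iota_k\omega}
=\hin{U+V}{U}-\sum_i\abs{\phi_i}^2,\qquad
\phi_i=\iota_j\omega\otimes B_{ij}.
\]
Here $\sum_i\ep_i\phi_i=U$ and $\sum_i\iota_i\phi_i=0$. Lemma \ref{lem:GM}
gives $\sum_i\abs{\phi_i}^2\ge\abs{U}^2/p$, whence
\begin{equation}\label{eq:ricU}
p\rho\le\hin UV+\frac{p-1}{p}\abs{U}^2.
\end{equation}
In the same way, the Gram matrix $\hin{\ep_j\omega}{\ep_k\omega}$ has trace
$q$, and the forms $\psi_i=\ep_j\omega\otimes B_{ij}$ satisfy
$\sum_i\ep_i\psi_i=0$ and $\sum_i\iota_i\psi_i=V$. Thus
\begin{equation}\label{eq:ricV}
q\rho\le\hin{U+V}{V}-\sum_i\abs{\psi_i}^2\le\hin UV+\frac{q-1}{q}\abs{V}^2.
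\end{equation}
Multiply \eqref{eq:ricU} by $p(q-1)$ and \eqref{eq:ricV} by $q(p-1)$, and add.
Since $p^2(q-1)+q^2(p-1)=D$ and
$\abs{U}^2+\abs{V}^2=n^2\abs{H}^2-2\hin UV$, the result is
\[
D\rho\le(n-2)\hin UV+n^2(p-1)(q-1)\abs{H}^2.
\]
Now $D>0$ because $q\ge2$, and $n^2(p-1)(q-1)=(n-1)D-(n-2)pq$. So
\eqref{eq:UV} yields
\[
\frac{n-2}{D}\hin{W^{[p]}\omega}{\omega}
\ge\frac{n-2}{D}\big(pq\,c_*+\hin UV\big)\ge\kappa.
\]
Inequality \eqref{eq:global}, which used no curvature hypothesis, completes the
proof.
\end{proof}

In particular, if $\kappa>0$ everywhere, then $\lambda_{1,p}(M)>0$ and $b_p=0$.
This is the vanishing statement on which the weak Ejiri type theorem of
\cite{CS} rests.

\appendix
\section{An example}

The unit sphere in $\mathbb R^{n+1}$ has $c=0$, $\gamma=1$ and
$\lambda_{1,p}=p(q+1)$ (see \cite{GM}), so it gives equality in Theorem
\ref{thm:main}. The non-umbilical example of \cite{CS} shows what $U$ and $V$
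measure.

\begin{eg}
For $\mu>0$, let
\[
M=S^p\Big(\frac{\mu}{\sqrt{1+\mu^2}}\Big)\times
S^q\Big(\frac{1}{\sqrt{1+\mu^2}}\Big)\subset S^{n+1}(1),
\qquad c=c_*=c^*=1.
\]
For a suitable unit normal $\nu$, the shape operator equals $\mu^{-1}$ on the
first factor and $-\mu$ on the second. The volume form $\omega$ of the first
factor is parallel, so $\lambda_{1,p}(M)=0$. For this form,
\[
U=p\mu^{-1}\,\omega\otimes\nu,\qquad V=-q\mu\,\omega\otimes\nu,\qquad
Z=\frac{pq}{n}(\mu+\mu^{-1})\,\omega\otimes\nu.
\]
Thus $U/p$ and $V/q$ record the two principal curvatures, and $\hin UV=-pq$.

Since $\abs{\Bo}^2=\frac{pq}{n}(\mu+\mu^{-1})^2$, we have equality in
\eqref{eq:Z}. If $\mu^2\ge p/q$, then $nH=(p\mu^{-1}-q\mu)\nu$ is a
nonpositive multiple of $\nu$, so
$\hin{\omega\otimes H}{Z}=-\abs{H}\abs{Z}$. Hence $\gamma=-1$, and Theorem
\ref{thm:main} holds with equality.

If $p\ge2$ and $\mu^2=(p-1)/(q-1)$, then $Ric=n-2$ and $\rho=-1$, so
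\eqref{eq:ricU} and \eqref{eq:ricV} are both equalities. If $p=1$ and $\mu$ is
arbitrary, then $\rho=-q$, so \eqref{eq:ricU} is an equality, while
\eqref{eq:ricV} enters with weight zero. In both cases $\kappa=0$, and Theorem
\ref{thm:ricci} holds with equality.
\end{eg}

\end{document}
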